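# A short proof that disjointness graphs of segments in ℝ^d satisfy χ ≤ ω⁴

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pach, Tardos and Tóth proved that the disjointness graph of a family of segments in $\mathbb R^d$ satisfies $\chi\le\omega^4+\omega^3$, and that a colouring and a clique witnessing this bound can be found in polynomial time. We give a short, self-contained proof of both statements, with the bound $\omega^4$. A colour consists of a level in one partial order and a triple of segments from a maximum clique of that level.

## 1. Introduction

Let $\mathcal S$ be a finite nonempty family of closed segments in $\mathbb R^d$, $d\ge2$. Its *disjointness graph* $G$ has vertex set $\mathcal S$, and two segments are adjacent when they are disjoint. We call a clique of $G$, that is, a subfamily of pairwise disjoint segments, a *packing*. A colouring is proper exactly when any two segments of the same colour meet. Write $\chi$ and $\omega$ for the chromatic number and the clique number of $G$.

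**Previous results.** For $d=2$, Larman, Matoušek, Pach and Törőcsik [1] proved $\chi\le\omega^4$ using four partial orders (see also [5]). Pach and Tomon [4] improved this to $\omega^3(\omega+1)/2$.

For arbitrary $d$, Pach, Tardos and Tóth [3, Theorem 1] proved $\chi\le\omega^4+\omega^3$. They also gave a polynomial-time algorithm that finds a packing $K$ and a proper colouring with at most $|K|^4+|K|^3$ colours. Theirs is the only proof for $d\ge 3$ that I know of. It uses the planar theorem and three further ingredients:

1. a bound $\chi\le\omega^2$ for lines in projective space, which rests on König's theorem;
2. the theorems of Gavril and of Hajnal and Surányi on chordal graphs, applied to segments on concurrent lines;
3. a theorem on segments in a union of planes, proved by a recursive construction of cliques and piercing points.

**What is new.** We give a direct proof of the following statement, which contains the theorem of [3].

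> **Theorem.** The disjointness graph of a finite family of segments in $\mathbb R^d$, $d\ge2$, satisfies $\chi\le\omega^4$. Given the segments, one can find in polynomial time a packing $K$ and a proper colouring with at most $|K|^4$ colours.

One exchange argument replaces all three ingredients above. The planar theorem is not assumed either. We define the four orders of [1] directly in $\mathbb R^d$ and prove the few facts we need about them. The proof quotes no result and needs no general position assumption: segments may overlap or be single points.

The contribution is the proof rather than the numerical bound. Inserting the planar bound of [4] into the argument of [3] gives $\chi\le(\omega^4+3\omega^3)/2$, which is smaller than $\omega^4$ for $\omega\ge4$.

Throughout, a *plane* is a two-dimensional affine subspace. Two segments are *collinear* if a line contains both, *coplanar* if a plane contains both, and *skew* if they are not coplanar.

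## 2. Four orders

Fix a linear function $x:\mathbb R^d\to\mathbb R$ that takes distinct values at distinct endpoints of the segments. For $s\in\mathcal S$, put $I_s=x(s)=[l_s,r_s]$. For $\xi\in I_s$, let $s(\xi)$ be the unique point of $s$ at which $x=\xi$.

Say that $s$ is *below* $t$ if $s(\xi)$ is lexicographically smaller than $t(\xi)$ for every $\xi\in I_s\cap I_t$. This holds vacuously if $I_s\cap I_t=\emptyset$. Define four relations by the following table.

| | $s$ is below $t$ | $t$ is below $s$ |
|---|---|---|
| $l_s\le l_t$ and $r_s\le r_t$ | $s<_1t$ | $s<_2t$ |
| $I_s\supseteq I_t$ | $s<_3t$ | $s<_4t$ |

**Lemma.**

(a) *Each $<_i$ is a strict partial order, and its chains are packings.*

(b) *Two disjoint coplanar segments are comparable in some $<_i$. Two disjoint collinear segments are comparable in $<_1$.*

(c) *If $s<_3t$ and $s<_4u$, then $t$ and $u$ are disjoint.*

*Proof.* (a) If $s$ and $t$ share a point $p$, then $s(\xi)=t(\xi)$ at $\xi=x(p)$, so neither is below the other. Thus related segments are disjoint, and $<_i$ is irreflexive. If $s<_it<_iu$, then $I_s\cap I_u\subseteq I_t$, so transitivity follows from that of the lexicographic order.

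(b) Let $s,t$ be disjoint segments in a plane $\pi$. By its choice, $x$ is not constant on $\pi$. The vectors $t(\xi)-s(\xi)$, for $\xi\in I_s\cap I_t$, are parallel to $\pi$ and lie in $\ker x$, so they lie in a one-dimensional space. They are nonzero and vary continuously, so they are positive multiples of each other. Hence one of $s,t$ is below the other. After swapping $s$ and $t$ if necessary, one row of the table applies, so they are comparable.

If $s,t$ lie on a line, then $x$ is injective on that line. So $I_s\cap I_t=\emptyset$, and $s,t$ are comparable in $<_1$.

(c) Every $\xi\in I_t\cap I_u$ lies in $I_s$, so $u(\xi)<s(\xi)<t(\xi)$ lexicographically. ∎

The *$i$-height* of $s$ in a subfamily $\mathcal F$ is the largest size of a $<_i$-chain in $\mathcal F$ with least element $s$. As in Mirsky's argument [2], segments of equal $i$-height are $<_i$-incomparable: if $s<_it$, then every chain starting at $t$ can be extended by $s$.

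## 3. Proof of the bound

Partition $\mathcal S$ into *levels* according to 1-height. By Lemma (a), there are at most $\omega$ levels. Using separate colours for different levels, it suffices to prove the following.

**Proposition.** *Let $\mathcal A$ be a level, and let $K$ be a packing of maximum size in $\mathcal A$. Then $\mathcal A$ has a proper colouring whose colours are ordered triples of members of $K$.*

*Proof.* No two members of $\mathcal A$ are $<_1$-comparable. So, by Lemma (b), no two members of $K$ are collinear.

For $s\in\mathcal A$, let $N(s)$ be the set of members of $K$ that meet $s$. We use the standard exchange principle:

> **(E)** If $B\subseteq K$, and $D\subseteq\mathcal A$ is a packing with $N(s)\subseteq B$ for all $s\in D$, then $|D|\le|B|$.

Indeed, $(K\setminus B)\cup D$ is a packing of size $|K|-|B|+|D|$.

Taking $B=\emptyset$ shows that every $N(s)$ is nonempty. So each $s\in\mathcal A$ falls under exactly one of the three cases below. In each case we put $s$ into a class and colour that class from its own palette of triples.

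**Case 1: $N(s)=\{a\}$.** Put $s$ into the class $\mathcal A_a$. By (E) with $B=\{a\}$, any two members of $\mathcal A_a$ meet. Give them all the colour $(a,a,a)$.

**Case 2: $N(s)$ contains a skew pair.** Choose one such pair $\{a,b\}$ and put $s$ into the class $\mathcal A_{\{a,b\}}$.

For each $s$ in this class, pick points $p_s\in s\cap a$ and $q_s\in s\cap b$. If two members $s,t$ of the class meet, then $p_s=p_t$ or $q_s=q_t$. Otherwise, a plane containing $s$ and $t$ would contain two points of $a$ and two points of $b$, and hence both $a$ and $b$.

Let $M$ be an inclusion-maximal packing in the class. By (E) with $B=K$, we have $|M|\le|K|$. Every member of the class meets some $t\in M$, so it contains $p_t$ or $q_t$. Colouring each segment by such a point gives a proper colouring with at most $2|K|$ colours. Rename these colours using the $2|K|$ triples $(a,b,c)$ and $(b,a,c)$, where $c\in K$.

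**Case 3: $|N(s)|\ge2$, and the members of $N(s)$ are pairwise coplanar.** We first show that one plane contains $s$ and all members of $N(s)$. Since $s$ meets two disjoint segments, it spans a line $L$. No two members of $K$ are collinear, so some $a\in N(s)$ is not contained in $L$. As $a$ meets $L$, they span a plane $\pi$. For any other $b\in N(s)$, a plane containing $a$ and $b$ contains two distinct points of $s$. It therefore contains $L\cup a$ and equals $\pi$.

Put $s$ into the class $\mathcal A_\pi$. Let $K_\pi$ be the set of members of $K$ contained in $\pi$, and let $m=|K_\pi|\ge2$. By (E) with $B=K_\pi$, every packing in $\mathcal A_\pi$ has size at most $m$.

Colour each member of $\mathcal A_\pi$ by its 2-, 3- and 4-heights in $\mathcal A_\pi$:
$$(h_2,h_3,h_4)\in\{1,\dots,m\}^3.$$
This colouring is proper by Lemma (b), since no two members are $<_1$-comparable. Moreover, $h_3=h_4=m$ never occurs: by Lemma (c), the two chains would together form a packing of size $2m-1>m$. So at most $m^3-m$ colours occur. Rename them using the $m^3-m$ nonconstant triples in $K_\pi^3$.

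**The palettes are disjoint.** A constant triple $(a,a,a)$ belongs only to the palette of $\mathcal A_a$. If the entries of a nonconstant triple lie in a plane $\pi$, then $\pi$ is unique, because no two members of $K$ are collinear. Such a triple can belong only to the palette of $\mathcal A_\pi$. Any other triple $(a,b,c)$ can belong only to the palette of $\mathcal A_{\{a,b\}}$. Hence the colourings of the classes together form a proper colouring of $\mathcal A$. ∎

Each of the at most $\omega$ levels needs at most $\omega^3$ colours, so $\chi\le\omega^4$.

## 4. The algorithm

Let the $n$ segments be given by endpoints with rational coordinates.

**Basic operations.** Take $x(p)=p_1+\lambda p_2+\dots+\lambda^{d-1}p_d$. Each pair of distinct endpoints rules out at most $d-1$ values of $\lambda$, so some $\lambda\in\{1,\dots,2dn^2\}$ works. The lexicographically positive vectors form a convex set, so "below" need only be tested at the two ends of $I_s\cap I_t$. Heights and longest chains are longest-path computations in acyclic digraphs. Intersections and planes are found by linear algebra, and the packings $M$ are found greedily. All of this takes polynomial time.

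**Colouring a level.** We do not need to find a maximum packing. Start with $K$ consisting of any one segment of $\mathcal A$, and follow the proof of the Proposition. That proof uses the maximality of $K$ only through (E), and only for the following explicit pairs $(D,B)$:

- $D=\{s\}$ with $N(s)=\emptyset$, and $B=\emptyset$;
- $D$ is a disjoint pair in $\mathcal A_a$, and $B=\{a\}$;
- $D=M$, and $B=K$;
- $D$ is a chain realising a height in $\mathcal A_\pi$, or the union of the two chains in Case 3, and $B=K_\pi$.

There are at most $n$ nonempty classes, and we need only one chain for each segment and each order. So there are polynomially many pairs to check.

If one of them has $|D|>|B|$, replace $K$ by the larger packing $(K\setminus B)\cup D$ and start the level again. This happens fewer than $n$ times. When no check fails, the proof yields a proper colouring of $\mathcal A$ with at most $|K|^3$ colours.

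**Output.** Let $K^*$ be the largest among the final packings of the levels and a longest $<_1$-chain in $\mathcal S$. There are at most $|K^*|$ levels, and each uses at most $|K^*|^3$ colours. Output $K^*$ and the combined colouring, which has at most $|K^*|^4$ colours. This completes the proof of the Theorem. ∎

**Remark.** The bound also holds for open or half-open segments, rays and lines. Given a finite family of these, mark a point in each member and in each nonempty pairwise intersection. Replacing each member by the convex hull of the marked points on it leaves $G$ unchanged. By compactness, the bound extends to infinite families with finite $\omega$.
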